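\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Pf}{\operatorname{Pf}}

\parskip=\medskipamount
\title{A Classification of Reducing Multipliers for Nonholonomic Systems with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small
We determine all nonholonomic systems with symmetry whose Hamilton-Poincar\'e-d'Alembert bracket becomes Poisson, on some open set, after division by a function. This reducing multiplier may depend on the momenta in any way, and no invariant measure, conservation law or bound on the dimension is assumed. If the shape space has dimension at least two, the answer is an explicit test that contains no unknown function. One further type of bracket occurs over a one-dimensional shape space, and three further types occur on Lie groups. We also show that an invariant measure with basic density guarantees a multiplier exactly when the reduced phase space has dimension at most four. Finally, for at least two shape variables and at most two momentum equations, we decide Hamiltonizability by arbitrary Poisson brackets independent of the potential. A convoy of Chaplygin sleighs is Hamiltonizable in this sense, but only with a multiplier that depends on the momenta.
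}

\section*{Introduction}

Chaplygin's Reducibility Theorem \cite{Chap} turns a Chaplygin system with two degrees of freedom and an invariant measure of density $N(r)$ into a Hamiltonian system, through the change of time $d\tau=N\,dt$. Fernandez, Mestdag and Bloch \cite{FMB} posed the corresponding problem for a general nonholonomic system with symmetry. Such a system has $m$ shape variables $r$ and $s$ momentum equations, and its reduced dynamics is generated by an almost-Poisson bivector $\pi$. The problem is to find a {\em multiplier}, that is, a function $f$ such that $\pi/f$ is Poisson. Their main result \cite[Theorem 2]{FMB} gives a system of partial differential equations for a multiplier that depends only on the configuration. It does not presuppose an invariant measure, but it leaves open which systems admit a solution.

For Chaplygin systems ($s=0$) and multipliers $f(r)$ the answer is now known. Following work of Iliyev \cite{Il}, Stanchenko \cite{Stan}, Cantrijn et al.\ \cite{CCD} and Garc\'ia-Naranjo \cite{GN}, it was shown by Garc\'ia-Naranjo and Marrero \cite{GM} that such a multiplier exists exactly for the systems they call $\phi$-simple. For $s>0$, Balseiro and Garc\'ia-Naranjo \cite{BG} enlarged the problem by allowing gauge transformations of the bracket, and Balseiro \cite{Bal} computed the Jacobiators of the resulting reduced brackets. When enough momenta are conserved they can be made into Casimir functions \cite{GMo,BY}, and conformal factors can be sought on their level sets \cite{BF}. In another direction, Bizyaev, Borisov and Mamaev \cite{BBM} and Tsiganov \cite{Ts} constructed Poisson structures for particular systems such as the Chaplygin sleigh and the Suslov problem. The multipliers in \cite{BBM} are allowed to depend on the velocities and to vanish somewhere.

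Such multipliers are natural for systems without a smooth invariant measure, which were a principal concern of \cite{FMB}. We therefore study the problem of \cite{FMB} for an arbitrary function $f$ on an arbitrary open subset of the reduced phase space, and solve it for all $m$ and $s$. Two known ideas enter the solution. The first is that a conformally Poisson bivector belongs to a Jacobi structure in the sense of Lichnerowicz \cite{Li,GL}; see Rios and Koiller \cite{RK} for the nonholonomic context. The second is the correspondence of Iglesias and Marrero \cite{IM} between Lie algebroids with a $1$-cocycle and linear Jacobi structures whose vector field is constant along the fibers. In \cite{IM} this constancy is a hypothesis. We show that in our problem it is automatic for $m\geq 2$, and we find all the exceptions for $m\leq 1$.

Section 1 recalls the reduced equations and some general facts about multipliers. In Section 2 we describe four types of brackets, compute their multipliers, and prove that no other bracket has one (Theorem \ref{main}). We then obtain an explicit test for $m\geq2$ and show that Chaplygin's theorem extends exactly to the range $2m+s\leq4$. In Section 3 we allow the bracket itself to change, in a possibly nonlinear way, and prove that for $m\geq 2$ there is often only one candidate (Theorem \ref{rigid}). Section 4 contains examples, and the Conclusion states what remains open.

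\section{Nonholonomic Systems with Symmetry}

\subsection{The Hamilton-Poincar\'e-d'Alembert Bracket}

All objects are smooth. Let a Lie group $G$ act freely and properly on $Q$, preserving the kinetic energy metric, the potential $V$ and the constraint distribution $\mathcal D$. As in \cite{FMB} we assume that $\mathcal D_q+T_q\mathrm{Orb}(q)=T_qQ$. The shape space $M=Q/G$ is taken to be connected. Its dimension is $m$, and $s$ is the dimension of $\mathcal S_q=\mathcal D_q\cap T_q\mathrm{Orb}(q)$. Greek indices refer to the $m$ shape directions, $i,j,k$ to the $s$ directions of $\mathcal S$, and capital indices to both. Repeated indices are summed.

Over a chart $(r^\alpha)$ of $M$ choose a $G$-invariant frame $(e_\alpha,e_i)$ of $\mathcal D$ such that $e_\alpha$ projects to $\pa/\pa r^\alpha$ and the $e_i$ span $\mathcal S$. Let $g_{IJ}$ be its Gram matrix, and write the orthogonal projection of $[e_I,e_J]$ onto $\mathcal D$ as $-c^K_{IJ}(r)e_K$. The momenta $p_I=\langle\dot q,e_I\rangle$ are fiber coordinates on the reduced phase space $\Mb=\mathcal D^*/G$, a vector bundle over $M$. The Hamilton-Poincar\'e-d'Alembert (HPD) equations are $\dot\phi=\{\phi,H\}$, where $H=\frac12g^{IJ}p_Ip_J+V(r)$ and
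\begin{equation}\label{hpd}
\{r^\alpha,r^\beta\}=0,\qquad \{r^\alpha,p_I\}=\delta^\alpha_I,\qquad \{p_I,p_J\}=c^K_{IJ}(r)\,p_K ;
\end{equation}
see \cite{B} or \cite[Section 2]{GM}. Chaplygin systems have $s=0$, and Euler-Poincar\'e-Suslov systems have $m=0$. Every choice of functions $c^K_{IJ}=-c^K_{JI}$ comes from some nonholonomic system (see the Appendix).

A function is {\em linear} if it has the form $a^I(r)p_I$. A {\em system of momenta} is any set of linear functions that are coordinates on the fibers. A vector or bivector field is {\em fiberwise constant} if it is tangent to the fibers and its coefficients depend only on $r$. The symbol $D_I$ means $\pa/\pa r^\alpha$ if $I=\alpha$, and zero if $I=i$.

\subsection{Multipliers of an Almost-Poisson Bracket}

In this subsection $\pi$ is any bivector field, with bracket $\{\phi,\psi\}=\pi(d\phi,d\psi)$. We put $\pi^\sharp\xi=\pi(\cdot,\xi)$ and $X_\phi=\pi^\sharp d\phi$, and write $\im\pi$ for the image of $\pi^\sharp$. Our conventions for the Jacobiator and the wedge product are
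\[
J_\pi(d\phi,d\psi,d\chi)=\{\phi,\{\psi,\chi\}\}+\text{cyclic},\qquad
(E\wedge\pi)(d\phi,d\psi,d\chi)=E(\phi)\{\psi,\chi\}+\text{cyclic}.
\]
In coordinates, $(\dv\pi)^a=\pa_b\pi^{ab}$, and the divergence of other multivectors is also taken on the last index. A {\em multiplier} on a nonempty open set $U$ is a nowhere vanishing function $f$ on $U$ such that $\pi/f$ is Poisson. The equations $\dot\phi=\{\phi,H\}$ are then Hamiltonian in the time $d\tau=f\,dt$.

We use four standard identities, verified in the Appendix. The last is a case of Koszul's formula \cite{Ko}.
\begin{align}
J_{\pi/f}&=f^{-2}\left(J_\pi-X_{\log|f|}\wedge\pi\right),\label{id1}\\
J_{X\wedge Y+\sigma}&=J_\sigma+X\wedge L_Y\sigma-Y\wedge L_X\sigma+X\wedge Y\wedge[X,Y],\label{id2}\\
X_\phi\wedge\pi&=\tfrac12(\pi\wedge\pi)(\cdot,\cdot,\cdot,d\phi),\label{id3}\\
J_\pi+\dv\pi\wedge\pi&=\tfrac12\dv(\pi\wedge\pi).\label{id4}
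\end{align}
If $\pi\wedge\pi=\Phi\,\Omega$, where $\Omega$ has constant coefficients, the last two give
\begin{equation}\label{id5}
J_\pi-X_{\log|\Phi|}\wedge\pi=-\dv\pi\wedge\pi\qquad\text{where }\Phi\neq0 .
\end{equation}

The next proposition belongs to the theory of Jacobi manifolds \cite{Li,GL}. We include its proof to fix the signs.

\begin{proposition}\label{jac}
(1) A nowhere vanishing function $f$ is a multiplier iff $J_\pi=X_{\log|f|}\wedge\pi$. In that case $E=X_{\log|f|}$ satisfies
\begin{equation}\label{jacobi}
J_\pi=E\wedge\pi,\qquad L_E\pi=0 .
\end{equation}
(2) Conversely, if $\pi$ has constant rank, $E$ satisfies (\ref{jacobi}) and $E\in\im\pi$, then near every point there is a multiplier with $X_{\log|f|}=E$.

\noindent (3) Where $\pi$ has rank at least four, $E$ is determined by $J_\pi=E\wedge\pi$, so multipliers are unique up to a Casimir factor. If $\pi$ has rank at most two and has a multiplier, then $\pi$ is Poisson.
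\end{proposition}

\begin{proof}
The first claim is (\ref{id1}). The field $E=(\pi/f)^\sharp df$ preserves both $\pi/f$ and $f$, hence $\pi$. Part (3) follows from (\ref{id3}) and the injectivity of $E\mapsto E\wedge\pi$ in rank at least four.

For (2), the equation $J_\pi=E\wedge\pi$ can be written as
\begin{equation}\label{comm}
[X_\phi,X_\psi]=-X_{\{\phi,\psi\}}+\{\phi,\psi\}E-E(\phi)X_\psi+E(\psi)X_\phi .
\end{equation}
Thus $\im\pi$ is integrable. Since $E\in\im\pi$, the formula $\eta(\pi^\sharp\xi)=-\xi(E)$ defines a one-form along the leaves, and $\eta(E)=0$. By (\ref{comm}),
\[
d\eta(X_\phi,X_\psi)=\{E(\phi),\psi\}+\{\phi,E(\psi)\}-E(\{\phi,\psi\})=0 .
\]
The Poincar\'e lemma with parameters gives a local function $h$ with $X_\phi(h)=-E(\phi)$ for all $\phi$. This says that $X_h=E$, and we take $f=e^h$.
\end{proof}

\begin{proposition}\label{split}
Let $\pi=X\wedge Y+\sigma$, and suppose that there are functions $x_1,x_2$ with $X(x_1)=Y(x_2)=1$, $X(x_2)=Y(x_1)=0$ and $\sigma^\sharp dx_1=\sigma^\sharp dx_2=0$. Then $J_\pi=E\wedge\pi$ iff, for some functions $a,b$,
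\begin{equation}\label{sp1}
E=aX+bY+[X,Y],\quad L_Y\sigma=a\sigma,\quad L_X\sigma=-b\sigma,\quad J_\sigma=[X,Y]\wedge\sigma .
\end{equation}
Moreover, $f$ is a multiplier iff $\Sigma=\sigma/f$ satisfies
\begin{equation}\label{sp2}
L_X\Sigma=L_Y\Sigma=0,\qquad [X,Y]=\Sigma^\sharp df,\qquad J_\Sigma=0 .
\end{equation}
\end{proposition}

\begin{proof}
Write $E=aX+bY+E_0$ with $E_0$ tangent to the level sets of $(x_1,x_2)$. Then
\[
E\wedge\pi=X\wedge Y\wedge E_0+aX\wedge\sigma+bY\wedge\sigma+E_0\wedge\sigma .
\]
The fields $[X,Y]$, $L_X\sigma$, $L_Y\sigma$ and $J_\sigma$ are also tangent to these level sets, so comparison with (\ref{id2}) gives (\ref{sp1}). For $E=X_{\log|f|}$ we have $a=Y(f)/f$, $b=-X(f)/f$ and $E_0=\Sigma^\sharp df$. With (\ref{id1}) this gives (\ref{sp2}).
\end{proof}

\section{Chaplygin Hamiltonization with Arbitrary Multipliers}

From now on $\pi$ is the HPD bivector (\ref{hpd}).

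\subsection{Four Types of Hamiltonizable Brackets}

{\bf Type I} (any $m$). There are functions $\theta_I(r)$ such that, with $\hat c^K_{IJ}=c^K_{IJ}+\theta_I\delta^K_J-\theta_J\delta^K_I$,
\begin{align}
&\hat c^\alpha_{IJ}=0,\label{c1}\\
&\hat c^N_{IL}\hat c^L_{JK}-D_I\hat c^N_{JK}+\text{cyclic in }(I,J,K)=0,\label{c2}\\
&D_I\theta_J-D_J\theta_I+c^K_{IJ}\theta_K=0,\label{c3}\\
&(\theta_i)\text{ is in the range of the matrix }(c^k_{ij}p_k)\text{ for generic }(p_k).\label{c4}
\end{align}
Here ``generic'' means on a nonempty open subset of each fiber. Conditions (\ref{c1})-(\ref{c3}) say that the $\hat c^K_{IJ}$ define a Lie algebroid with $1$-cocycle $\theta$, as in \cite{IM}. We write $E_\theta=\theta_I\,\pa/\pa p_I$.

\noindent{\bf Type II} ($m\leq1$). In some system of momenta $(p,\mu_1,\mu_2,\ldots)$,
\begin{equation}\label{t2}
\pi=\left(Z-p\,w^\sharp d\ell\right)\wedge\pa_p+\ell\,w .
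\end{equation}
Here $w\neq0$ is a bivector in the variables $\mu$ with constant coefficients, and $\ell$ is any linear function that vanishes identically on no fiber. If $m=1$, then $Z=\pa_r$ and we put $\lambda=0$. If $m=0$, then $Z$ is a linear vector field in the variables $\mu$, not everywhere tangent to $\im w$, with $L_Zw=\lambda w$ for a constant $\lambda$.

\noindent{\bf Type III} ($m=0$). In some system of momenta, $\pi=\nu+p_1w$, where $w$ is constant, the coefficients of $\nu$ do not involve $p_1$, and
\begin{equation}\label{t3}
\nu\wedge\nu=0,\qquad [w,\nu]:=w^\sharp dp_i\wedge\frac{\pa\nu}{\pa p_i}=0,\qquad \dv\pi\wedge\nu=0 .
\end{equation}
The first equation says that $\nu$ has rank at most two. Given $\nu$, the others are linear equations for $w$.

\noindent{\bf Type IV} ($m=0$). In some system of momenta, $\{p_i,p_j\}=0$ unless $i,j\leq4$. Moreover $\dv\pi=0$, and the Pfaffian $\Pf$ of the matrix $(\{p_i,p_j\})_{i,j\leq4}$ is not identically zero.

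\begin{proposition}\label{suff}
(1) Let $\pi$ be of one of these types over an open set $O\subset M$. Then it has a multiplier near every point of an open dense subset of $\Mb|_O$, given by
\[
\text{I:}\ \ X_{\log|f|}=E_\theta,\qquad \text{II:}\ \ f=\ell\,e^{\lambda k},\qquad \text{III:}\ \ f=p_1,\qquad \text{IV:}\ \ f=\Pf .
\]
In type II, $k$ is a function independent of $p$ with $Z(k)=1$ and $w^\sharp dk=0$.

\noindent (2) If $O$ is connected and (\ref{c1})-(\ref{c3}) hold, then (\ref{c4}) holds on all fibers as soon as it holds on one.

\noindent (3) If $f$ is a multiplier on $U$ and $X_{\log|f|}$ is fiberwise constant, then $\pi$ is of type I over the projection of $U$.
\end{proposition}

\begin{proof}
We begin with type I. Let $\Delta=p_I\,\pa/\pa p_I$. The bivector $\hat\pi=\pi+E_\theta\wedge\Delta$ has the form (\ref{hpd}) with $\hat c$ in place of $c$. Evaluation on the coordinate functions shows that $J_{\hat\pi}=0$ is equivalent to (\ref{c1})-(\ref{c2}), and that $L_{E_\theta}\pi=0$ is equivalent to (\ref{c3}). Since $L_\Delta\pi=-\pi$ and $[E_\theta,\Delta]=E_\theta$, identity (\ref{id2}) gives
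\[
J_{\hat\pi}=J_\pi-E_\theta\wedge\pi-\Delta\wedge L_{E_\theta}\pi .
\]
Hence (\ref{c1})-(\ref{c3}) are equivalent to (\ref{jacobi}) for $E=E_\theta$. This is the correspondence of \cite{IM}.

Assume (\ref{c1})-(\ref{c3}). Then $c^\alpha_{ij}=0$, so $\{p_i,p_j\}=c^k_{ij}p_k=:\sigma_{ij}$. For $\xi=a_\alpha dr^\alpha+b^Idp_I$, the $r^\alpha$-components of $\pi^\sharp\xi$ are the $b^\alpha$. When these vanish, its $p_i$-components are $\sigma_{ij}b^j$, and its $p_\alpha$-components can be prescribed by the choice of the $a_\alpha$. Therefore $\pi$ has rank $2m+\operatorname{rank}\sigma$, and $E_\theta\in\im\pi$ iff $\theta_{\mathcal S}:=\theta_i\,\pa/\pa p_i$ lies in $\im\sigma$. Let $2d$ be the largest rank of $\sigma$ on a fiber. Condition (\ref{c4}) on that fiber is equivalent to the polynomial identity $\theta_{\mathcal S}\wedge\sigma^d=0$, and then $E_\theta\in\im\pi$ wherever $\sigma$ has rank $2d$.

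On the space of the variables $(r^\alpha,p_i)$ consider the fields $D_\alpha+\hat c^k_{i\alpha}p_k\,\pa/\pa p_i$. Their flows map fibers linearly onto fibers. They preserve the bivector with entries $\hat c^k_{ij}p_k$ by (\ref{c2}), and $\theta_{\mathcal S}$ by (\ref{c3}). They also preserve the Euler field, and hence $\sigma$. So $d$ and the validity of (\ref{c4}) are locally independent of $r$, which proves (2). For type I, part (1) now follows from Proposition \ref{jac}(2) on the open dense set where $\sigma$ has rank $2d$.

In the situation of (3), write $X_{\log|f|}=E_\theta$. The equations (\ref{jacobi}) are polynomial in the momenta, so they hold on all fibers that meet $U$. This gives (\ref{c1})-(\ref{c3}), and (\ref{c4}) holds because $E_\theta\in\im\pi$ on $U$.

For type II, take $k=r$ if $m=1$. If $m=0$, the flow of $Z$ rescales $w$, so $Z$ descends to a nonzero linear field on the quotient of $\mu$-space by $\im w$. Away from its zeros we obtain $k$ by straightening this field. Now apply Proposition \ref{split} with $x_1=k$, $x_2=p$, $X=Z-p\,w^\sharp d\ell$ and $Y=\pa_p$. The bivector $\Sigma=e^{-\lambda k}w$ is Poisson and annihilates $dp$. It is preserved by $Z$, $\pa_p$ and $w^\sharp d\ell$. Finally $[X,Y]=w^\sharp d\ell=\Sigma^\sharp df$, so (\ref{sp2}) holds.

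For type III, let $\pi=\nu+p_1w$ with $w$ constant and $\nu\wedge\nu=0$. By (\ref{id1}), (\ref{id3}) and (\ref{id4}) we have $J_{\nu/p_1}=-p_1^{-2}\dv\nu\wedge\nu$. Also $J_{w+\nu/p_1}=J_{\nu/p_1}+[w,\nu/p_1]$ and $\dv\pi=\dv\nu+w^\sharp dp_1$. Thus
\begin{equation}\label{j3}
p_1^2\,J_{\pi/p_1}=p_1[w,\nu]-\dv\pi\wedge\nu ,
\end{equation}
which vanishes by (\ref{t3}). For type IV, apply (\ref{id5}) with $\Phi=\Pf$.
\end{proof}

\subsection{The Classification}

To show that the list is complete we need three propositions. The first also covers brackets that are not linear, for use in Section 3.

\begin{proposition}\label{two}
Let $m\geq2$. Let $\pi'$ be a bivector field on an open subset of $\Mb$ with $\{r^\alpha,r^\beta\}'=0$ and $\{r^\alpha,p_I\}'=\delta^\alpha_I$, and let $f$ be a multiplier of $\pi'$. Put $E=\pi'^\sharp d\log|f|$ and $E_I=E(p_I)$. Then
\begin{equation}\label{twoeq}
E(r^\alpha)=\frac1f\frac{\pa f}{\pa p_\alpha}=0,\qquad
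\frac{\pa\{p_I,p_J\}'}{\pa p_\alpha}=\delta^\alpha_IE_J-\delta^\alpha_JE_I,\qquad
\frac{\pa E_I}{\pa p_\alpha}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Evaluating $J_{\pi'}=E\wedge\pi'$ on $(dr^\alpha,dr^\beta,dp_\beta)$, for a fixed $\beta\neq\alpha$, gives the first equation. Evaluating it on $(dr^\alpha,dp_I,dp_J)$ gives the second. The third is $(L_E\pi')(dr^\alpha,dp_I)=0$.
\end{proof}

The second proposition treats $m=1$, where $X_r=-\pa_p$ for the shape momentum $p$. It also treats those systems on Lie groups in which some function of the momenta behaves like a shape variable.

\begin{proposition}\label{one}
Let $m\leq1$, and let $f$ be a multiplier on an open set $U$ on which $\pi$ has rank at least four. Suppose that $X_k=-\pa_p$ for a function $k$ on $U$ and a system of momenta $(p,\mu)$, where $k=r$ if $m=1$. Then $\pi$ is of type I or II over some nonempty open subset of the projection of $U$.
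\end{proposition}

\begin{proof}
We replace $U$ by a smaller coordinate box whenever necessary. Put $X=X_p$, $Y=\pa_p$ and $\sigma=\pi-X\wedge Y$. Since $Y(k)=-X_k(k)=0$ and $X(k)=-X_k(p)=1$, Proposition \ref{split} applies with $x_1=k$ and $x_2=p$. The entries of $\sigma$ are the brackets of the $\mu$'s. They are linear functions, and $\sigma\neq0$ on $U$.

Write $X=Z+p\,y$, where $Z$ does not depend on $p$ and $y$ is fiberwise constant. Neither has a component along $\pa_p$, and $[X,Y]=-y$. By (\ref{sp1}), the field $E=X_{\log|f|}$ satisfies
\[
E=aX+b\,\pa_p-y,\qquad a\sigma=\pa_p\sigma,\qquad b\sigma=-L_X\sigma .
\]
By Proposition \ref{suff}(3), $\pi$ is of type I if $a=0$ and $b$ is constant on fibers.

Suppose first that two entries $\ell_1,\ell_2$ of $\sigma$ are linearly independent on some fiber meeting $U$, and hence on nearby fibers. On such a fiber $a\ell_1$ and $a\ell_2$ are constant, so $a=0$. The functions $n_1=b\ell_1$ and $n_2=b\ell_2$ are linear and satisfy $n_1\ell_2=n_2\ell_1$. Hence $\ell_1$ divides $n_1$, and $b$ is constant on the fiber. We are in type I.

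Otherwise $\sigma=\ell w$, where $\ell$ is an entry of $\sigma$ without zeros on $U$ and $w$ is fiberwise constant. Put $h=\log|f/\ell|$, so that $\Sigma=\pm e^{-h}w$. By (\ref{sp2}), $\pa_ph=0$ and $L_Z\Sigma+pL_y\Sigma=0$. Both Lie derivatives are independent of $p$, so both vanish:
\[
y(h)=0,\qquad L_Zw=\lambda w,\qquad \lambda:=Z(h).
\]
Since $w$ and $L_Zw$ are fiberwise constant, $\lambda$ is constant on fibers. The equation $-y=\Sigma^\sharp df$ gives $y(f)=0$ and
\begin{equation}\label{zeq}
w^\sharp dh=z/\ell,\qquad\text{where } z:=-y-w^\sharp d\ell\text{ is fiberwise constant.}
\end{equation}

Suppose that $z\neq0$ somewhere, and shrink $U$ so that $z$ has no zeros. The left side of (\ref{zeq}) does not depend on $p$. Hence neither does $\ell$, and $a=0$. Next, $L_Z(w^\sharp dh)=\lambda w^\sharp dh+w^\sharp d\lambda=\lambda w^\sharp dh$, so (\ref{zeq}) gives
\[
\frac{Z(\ell)}{\ell}\,z=[Z,z]-\lambda z .
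\]
The right side is fiberwise constant. Therefore $b=-X(f)/f=-Z(\ell)/\ell-\lambda$ is constant on fibers, and we are again in type I.

If $z=0$, then $\pi$ has the form (\ref{t2}). For $m=0$ we have $w^\sharp dk=0$ and $Z(k)=X(k)=1$, so $Z$ is not tangent to $\im w$. For $m=1$, the field $Z$ is $\pa_r$ plus a field linear in $\mu$. Taking linear first integrals of $Z$ as new variables $\mu$ makes $Z=\pa_r$. Then $\pa_rw=\lambda(r)w$, and we make $w$ constant by moving the factor $\exp\int\lambda\,dr$ into $\ell$. In both cases we are in type II.
\end{proof}

On a Lie group the field $E$ is rational, and the third proposition locates its poles.

\begin{proposition}\label{poles}
Let $m=0$, and let $J_\pi=E\wedge\pi$ on a nonempty open set on which $\pi$ has rank at least four. Let $\Phi\in\mathbb R[p_1,\ldots,p_s]$ be a greatest common divisor of the coefficients of $\pi\wedge\pi$. Then $u=E-X_{\log|\Phi|}$ is a constant vector field.
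\end{proposition}

\begin{proof}
If $\pi=\ell w$ with $\ell$ linear and $w$ constant, then $\ell$ is a multiplier and $\Phi=\ell^2$, so $u=-w^\sharp d\ell$. We may thus assume that the entries of $\pi$ have no common factor.

The field $E$ is the unique solution of a linear system whose coefficients and right side are linear in the momenta. So $E$ and $u$ are rational and homogeneous of degree zero, and it suffices to show that $u$ is polynomial. Fix an irreducible polynomial $q$, and let $\mathcal O$ be the ring of rational functions whose denominators are prime to $q$. This is a discrete valuation ring, closed under partial derivatives. Call a field {\em regular} if its coefficients lie in $\mathcal O$. We must show that $u$ is regular.

After renumbering, $\ell=\{p_1,p_2\}$ is a unit of $\mathcal O$. Put
\[
\pi'=\pi/\ell,\qquad X=\pi'^\sharp dp_2,\qquad Y=-\pi'^\sharp dp_1,\qquad \sigma=\pi'-X\wedge Y .
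\]
These fields are regular and satisfy the hypotheses of Proposition \ref{split} with $x_1=p_1$ and $x_2=p_2$. The coefficients of $\pi'\wedge\pi'=2X\wedge Y\wedge\sigma+\sigma\wedge\sigma$ lie in the ideal generated by the entries of $\sigma$, and the coefficient with indices $(1,2,i,j)$ is $2\sigma_{ij}$. So the entries of $\sigma$ generate $\Phi\mathcal O$. That is, $\sigma=\Phi\sigma_1$, where $\sigma_1$ is regular and has a unit among its entries.

By (\ref{id1}), $J_{\pi'}=E'\wedge\pi'$ with $E'=(E-X_{\log|\ell|})/\ell$. By (\ref{sp1}), $E'=aX+bY+[X,Y]$, where
\[
\left(a-\frac{Y(\Phi)}{\Phi}\right)\sigma_1=L_Y\sigma_1,\qquad
\left(b+\frac{X(\Phi)}{\Phi}\right)\sigma_1=-L_X\sigma_1 .
\]
Both expressions in parentheses therefore lie in $\mathcal O$. On the other hand,
\[
\pi'^\sharp d\log|\Phi|=\frac{Y(\Phi)}{\Phi}X-\frac{X(\Phi)}{\Phi}Y+\sigma_1^\sharp d\Phi .
\]
Hence $E'-\pi'^\sharp d\log|\Phi|=(u-X_{\log|\ell|})/\ell$ is regular, and so is $u$.
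\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Suppose that the HPD bracket (\ref{hpd}) has a multiplier $f(r,p)$ on an open set $U\subset\Mb$, and let $O\subset M$ be the projection of $U$.

\noindent (1) If $m\geq2$, the bracket is of type I over $O$, and $X_{\log|f|}=E_\theta$ with
\begin{equation}\label{trace}
\theta_\beta=\frac{c^\alpha_{\alpha\beta}}{m-1},\qquad \theta_j=\frac{c^\alpha_{\alpha j}}{m}.
\end{equation}
(2) If $m=1$, it is of type I or II near every point of an open dense subset of $O$.

\noindent (3) If $m=0$, it is of type I, II, III or IV.

\noindent Conversely, a bracket of any of these types has multipliers near every point of an open dense set. Where the rank is at least four, they are the multipliers of Proposition \ref{suff} times nowhere vanishing Casimir functions.
\end{theorem}

\begin{proof}
The converse follows from Propositions \ref{suff}(1) and \ref{jac}(3). Put $E=X_{\log|f|}$.

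(1) Proposition \ref{two} gives $E(r^\alpha)=0$ and $c^\alpha_{IJ}=\delta^\alpha_IE_J-\delta^\alpha_JE_I$. Taking the trace gives $E=E_\theta$ with $\theta$ as in (\ref{trace}), and Proposition \ref{suff}(3) applies.

(2) Let $O'$ be any nonempty open subset of $O$. If $\pi$ has rank at most two on the part of $U$ over $O'$, it is Poisson there, and so it is of type I over $O'$ with $\theta=0$. Otherwise Proposition \ref{one} applies with $k=r$. In both cases $O'$ contains an interval over which $\pi$ is of type I or II.

(3) As in (2), we may assume that $\pi$ has rank at least four on $U$. By Proposition \ref{poles}, the function $k=\log|f/\Phi|$ has $X_k=u$ constant. If $u\neq0$, choose momenta with $u=-\pa_p$ and apply Proposition \ref{one}. If $u=0$, then $\Phi$ is itself a multiplier. It is homogeneous of degree at most two.

If $\deg\Phi=0$, then $\pi$ is Poisson, hence of type I.

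If $\deg\Phi=1$, take $p_1=\Phi$ and write $\pi=\nu+p_1w$ with $\nu$ independent of $p_1$. Then $\nu\wedge\nu=0$, since $p_1$ divides $\pi\wedge\pi$. The right side of (\ref{j3}) vanishes. As $[w,\nu]$ and $\dv\pi\wedge\nu$ do not depend on $p_1$, each of them vanishes. This is type III.

If $\deg\Phi=2$, then $\pi\wedge\pi=\Phi\Omega$ with $\Omega$ constant. Where $\Phi\neq0$, identity (\ref{id3}) shows that $\pi^\sharp\xi=0$ iff $\Omega(\cdot,\cdot,\cdot,\xi)=0$. So $\im\pi$ is a fixed subspace $W$ at all these points. If $\dim W=4$, then (\ref{id5}) gives $\dv\pi=0$, and this is type IV. If $\dim W\geq6$, differentiate $\pi\wedge\pi=\Phi\Omega$ to get
\[
\pi\wedge\frac{\pa}{\pa p_i}\left(|\Phi|^{-1/2}\pi\right)=0 .
\]
Multiplication by a nondegenerate bivector is injective on $\Lambda^2W$ when $\dim W\geq6$. Thus $|\Phi|^{-1/2}\pi$ is locally constant, and $\pi=\ell w$ with $\ell$ linear and $w$ constant. Then $E=w^\sharp d\ell$ is constant, and this is type I.
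\end{proof}

The types overlap, but Section 4.3 shows that none of II, III and IV can be omitted. For $m\geq2$ the theorem leaves nothing to be solved for.

\begin{corollary}\label{test}
Let $m\geq2$ and define $\theta$ by (\ref{trace}). The HPD bracket has multipliers near every point of a dense subset of $\Mb$ iff (\ref{c1})-(\ref{c3}) hold on $M$ and (\ref{c4}) holds on one fiber. In that case there are local multipliers depending only on $r$ iff all $\theta_i$ vanish, and they are the constant multiples of $\exp(-\int\theta_\alpha dr^\alpha)$. The $\theta_i$ vanish automatically if $s\leq1$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{main}, continuity and Proposition \ref{suff}(2). For $f=f(r)$, the equation $X_{\log|f|}=E_\theta$ reads $\theta_I=-D_I\log|f|$. If the $\theta_i$ vanish, then $\theta_\alpha dr^\alpha$ is closed by (\ref{c1}) and (\ref{c3}). If $s\leq 1$, the matrix in (\ref{c4}) is zero.
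\end{proof}

For $s=0$ this is the local form of the $\phi$-simplicity criterion of \cite{GM}. In general, the multipliers of Corollary \ref{test} exist near every point where $\pi$ has its maximal rank $2n$, and this set is invariant under the motion. Indeed, $Y=(\pi/f)^\sharp dH$ preserves $\pi/f$, is tangent to its leaves and satisfies $Y(f)=-E_\theta(H)$. Hence $L_{X_H}\pi^n=(1-n)E_\theta(H)\,\pi^n$ on a dense set, and by continuity on all of $\Mb$.

Let us compare with \cite{FMB}. There $f$ is a function on $Q$, and the bracket is written in the variables $r$ and $fp_I$. If the functions $\theta_I=-e_I(\log|f|)$ are $G$-invariant, the result is $\hat\pi$, which is Poisson iff (\ref{c1})-(\ref{c2}) hold. If $f$ itself is not invariant, however, the energy is not a function of these variables. Conditions (\ref{c3})-(\ref{c4}) say when a function on $\Mb$ can take the place of $f$.\footnote{The derivative terms of (\ref{c2}) are missing from the conditions printed in the arXiv version of \cite[Theorem 2]{FMB}, and they are needed. For $\pi=\pa_r\wedge\pa_p+e^r\mu_1\,\pa_{\mu_1}\wedge\pa_{\mu_2}$ the printed conditions accept $f=1$ and reject $f=e^r$. By (\ref{sp2}), only the second is a multiplier.}

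\subsection{The Range of Chaplygin's Theorem}

We return to the role of an invariant measure with density $N(r)$. The positive part of the next statement rests on the standard duality between divergence-free bivectors and closed two-forms in dimension four; see Sato \cite{Sa} for a related construction.

\begin{corollary}\label{range}
Suppose that the HPD equations preserve a measure $N(r)\,dr\,dp$ with $N>0$. If $2m+s\leq3$, then $\pi$ is Poisson. If $2m+s=4$, then $N\Pf(\pi)$ is a multiplier where $\Pf(\pi)\neq0$, and $\pi$ is Poisson on the interior of the remaining set. For every pair $(m,s)$ with $2m+s\geq5$, there is a system with such a measure whose bracket has no multiplier on any open set.
\end{corollary}

\begin{proof}
The field $\dv(N\pi)$ is fiberwise constant, and $\dv(NX_H)=-\dv(N\pi)(H)$. So the measure is invariant iff $\dv(N\pi)=0$. On an open set where $\pi\wedge\pi=0$, the bivector $N\pi$ is Poisson by (\ref{id4}), and then so is $\pi$. In dimension four, apply (\ref{id5}) to $N\pi$, whose Pfaffian is $N^2\Pf(\pi)$.

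For the counterexamples, consider on $\mathbb R^5$ the divergence-free bivector
\[
\pi=a\,\pa_1\wedge\pa_2+b\,\pa_3\wedge\pa_4+x_4\,\pa_5\wedge\pa_2 .
\]
The choices $(a,b)=(1,1)$, $(x_5,1)$ and $(x_5,x_5)$ give HPD brackets with $(m,s)=(2,1)$, $(1,3)$ and $(0,5)$. Where $x_5\neq0$, the distribution $\im\pi$ is the kernel of $\xi=a\,dx_5-x_4\,dx_1$, and $\xi\wedge d\xi\neq0$. It is not integrable, so there is no multiplier. For $(m,s)=(3,0)$, let the only nonzero bracket of momenta be $\{p_1,p_2\}=p_3$. Then $\dv\pi=0$, formula (\ref{trace}) gives $\theta=0$, and (\ref{c1}) fails. All other pairs are reached by taking products with canonical pairs and with Casimir momenta. A multiplier of such a product would restrict to a multiplier of the first factor.
\end{proof}

For $(m,s)=(2,0)$ we have $\Pf(\pi)=\pm1$, and this is Chaplygin's theorem. For $(1,2)$ the multiplier is linear in the momenta, and for $(0,4)$ it is quadratic.

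\section{Hamiltonization by Other Brackets}

A system may be Hamiltonizable with a bracket other than (\ref{hpd}). We call a Poisson bivector $\Pi$ and a nowhere vanishing function $f$ on an open set $U\subset\Mb$ a {\em Hamiltonization} if
\[
f\,\Pi^\sharp dH=\pi^\sharp dH\qquad\text{for every potential }V\in C^\infty(M).
\]
This includes every dynamical gauge transformation by a semi-basic two-form followed by a conformal factor, as in \cite{BG}. Nothing is assumed about the dependence of $\Pi$ and $f$ on the momenta.

Let $m\geq2$, and choose the $e_\alpha$ orthogonal to the $e_i$. Put $v^I=g^{IJ}p_J$ and $c_{IJK}=c^L_{IJ}g_{LK}$. Consider the linear algebraic equations
\begin{equation}\label{sym}
g_{I\alpha}\theta_\beta+g_{I\beta}\theta_\alpha-2g_{\alpha\beta}\theta_I=c_{I\alpha\beta}+c_{I\beta\alpha}.
\end{equation}
For $s=0$ they have the form of the local conditions for Chaplygin systems in \cite{FMB}. They have at most one solution $\theta$. To see this, contract the homogeneous equations with $v^\alpha v^\beta$, where $(v^\alpha)\neq0$ and $\theta_\alpha v^\alpha=0$.

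If a solution exists, then $B_{IJ\alpha}=g_{I\alpha}\theta_J-g_{J\alpha}\theta_I-c_{IJ\alpha}$ is skew in $I,J$ and satisfies $B_{I\beta\alpha}=-B_{I\alpha\beta}$. It therefore extends uniquely to a totally skew tensor $B_{IJK}$ with $B_{ijk}=0$. Let $\pi_*$ be the bracket of the form (\ref{hpd}) with
\[
\{p_I,p_J\}_*=(c_{IJK}+B_{IJK})v^K .
\]
It is a gauge transformation of $\pi$ by a three-form, of the kind used in \cite{GMo}, and it generates the same equations. We say that the shape momenta {\em generate} if the $p_\alpha$ and their iterated brackets $\{\cdots\{p_{\alpha_1},p_{\alpha_2}\}_*,\ldots,p_{\alpha_n}\}_*$ span the linear functions on each fiber.

\begin{theorem}\label{rigid}
Let $m\geq2$, and let $(\Pi,f)$ be a Hamiltonization on $U$. Then (\ref{sym}) has a solution $\theta$ over the projection of $U$, and $\Pi^\sharp df=E_\theta$. Moreover:

\noindent (1) If $s\leq2$, then $f\Pi=\pi_*$.

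\noindent (2) If $s$ is arbitrary and the shape momenta generate, then $f\Pi$ has the form (\ref{hpd}) and is uniquely determined by the system.

\noindent (3) Over points where some $\theta_i\neq0$, the function $f$ depends on the momenta, and $U$ contains no point at which all $p_i$ vanish.

\noindent In particular, a system with $m\geq2$ and $s\leq2$ has a Hamiltonization on some open set iff, over some open subset of $M$, the equations (\ref{sym}) are solvable and $\pi_*$ is of type I.
\end{theorem}

\begin{proof}
Put $\pi'=f\Pi$ and $E=\Pi^\sharp df$. Varying $V$ shows that $\pi'^\sharp dr^\alpha=\pi^\sharp dr^\alpha$, and then
\begin{equation}\label{dyn}
\{p_I,p_J\}'v^J=c_{IJK}v^Jv^K .
\end{equation}
Proposition \ref{two} applies. On a coordinate box in $U$ it gives
\[
\{p_I,p_J\}'=(g_{I\alpha}E_J-g_{J\alpha}E_I)v^\alpha+S_{IJ},
\]
where $E_I$ and $S_{IJ}$ depend only on $(r^\alpha,p_i)$. Both sides of (\ref{dyn}) are now polynomials in the $v^\alpha$. Their quadratic terms say that the $E_I$ solve (\ref{sym}) for each value of the $p_i$. By uniqueness, $E_I=\theta_I(r)$.

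By the definition of $B$, the differences $R_{IJ}=\{p_I,p_J\}'-\{p_I,p_J\}_*$ do not depend on the $v^\alpha$. They satisfy $R_{IJ}v^J=0$. Separating degrees in the $v^\alpha$ gives
\begin{equation}\label{R}
R_{I\alpha}=0,\qquad R_{ij}v^j=0 .
\end{equation}
A skew matrix of size at most two with a nonzero kernel is zero. So for $s\leq2$ we get $R=0$ on a dense set, which proves (1).

For (2), say that a vector field is {\em linear} if it preserves the class of linear functions and the class of functions of $r$. By (\ref{R}), $\pi'^\sharp dp_\alpha=\pi_*^\sharp dp_\alpha$, and this field is linear. In particular the iterated brackets of the $p_\alpha$ are the same for $\pi'$ and $\pi_*$. Equation (\ref{comm}) for $\pi'$, with $\psi=p_\alpha$, expresses $\pi'^\sharp d\{\phi,p_\alpha\}'$ through $\pi'^\sharp d\phi$, $\pi'^\sharp dp_\alpha$ and $E_\theta$. By induction, $\pi'^\sharp d\phi$ is linear and determined by the system for every iterated bracket $\phi$. Locally these $\phi$ contain a system of momenta, which proves (2).

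For (3), the first equation of (\ref{twoeq}) gives
\[
\theta_i=\{p_i,\log|f|\}'=(c_{ijk}v^k+R_{ij})\frac{\pa\log|f|}{\pa p_j}.
\]
This vanishes if $f$ does not depend on the momenta. It also vanishes at a point where all $p_i$ are zero, because differentiating $R_{ij}v^j=0$ gives $R_{ij}=0$ there.

The last statement follows from (1) and Theorem \ref{main} applied to $\pi_*$.
\end{proof}

In case (2) the proof computes the only candidate for $f\Pi$. If this candidate is a bracket that generates the motion, Theorem \ref{main} decides whether it has a multiplier. Some hypothesis is needed in (2) when $s\geq3$. Take $s=3$, $c^K_{IJ}=0$ and $g_{IJ}=\delta_{IJ}$, and let $\pi_0$ be the Lie-Poisson bivector of $\mathfrak{so}(3)$ in the variables $p_i$. Then $\Pi=\pi+\psi\,\pi_0$ and $f=1$ form a Hamiltonization for every function $\psi$ of the $p_i$.

\section{Examples}

\subsection{A Convoy of Chaplygin Sleighs}

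Consider $n\geq3$ identical sleighs of unit mass in the plane, with headings $\varphi_1,\ldots,\varphi_n$. Let $u_j$ and $w_j$ be the velocity components of the $j$th contact point along and across the blade. The kinetic energy is
\[
\frac12\sum_{j=1}^n\left(u_j^2+w_j^2+2aw_j\dot\varphi_j+I\dot\varphi_j^2\right),\qquad I>a^2>0 .
\]
The constraints are $w_j=0$ and $u_1=\cdots=u_n$, so that the sleighs share their forward speed. They interact through a potential $V(\varphi)$.

Use the frame $e_j=\pa/\pa\varphi_j$ together with the common unit forward motion $e_0$. The bracket $[e_j,e_0]$ is the unit sideways motion of the $j$th sleigh. Its projection onto $\mathcal D$ is $\kappa e_j$, where $\kappa=a/I$. So the nonzero brackets and the energy are
\[
\{\varphi_j,p_j\}=1,\qquad \{p_j,p_0\}=-\kappa p_j,\qquad H=\frac{p_0^2}{2n}+\sum_{j=1}^n\frac{p_j^2}{2I}+V .
\]

First take $G=\mathbb R^{2n}$, so that $m=n$ and $s=1$. Equations (\ref{sym}) give $E_\theta=-\kappa\,\pa/\pa p_0$, and then $\hat c=0$ and $\pi_*=\pi$. Conditions (\ref{c1})-(\ref{c3}) hold, but (\ref{c4}) fails. By Theorem \ref{rigid} there is no Hamiltonization on any open set.

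Now let $V$ depend only on the relative headings $r^\alpha=\varphi_\alpha-\varphi_n$, and enlarge $G$ by the simultaneous rotations. Then $m=n-1$ and $s=2$, and the momenta along $\mathcal S$ are $p_0$ and $L=p_1+\cdots+p_n$. Since $\{L,p_0\}=-\kappa L$, condition (\ref{c4}) now holds, and
\[
f=1/L
\]
is a multiplier on the invariant set $L\neq0$. In fact $(r^\alpha,p_\alpha/L)$ and $(1/(\kappa L),p_0)$ are canonical pairs for $L\pi$. The variable $1/L$ plays the part of the time-scaling variable in Nos\'e's thermostat \cite{No}. As $\pi$ is nondegenerate for $L\neq0$, Theorem \ref{rigid} shows that this Hamiltonization is locally unique up to a constant factor. In particular, no gauge transformation by a semi-basic two-form leads to a multiplier $f(r)$, or to one defined on the whole reduced phase space.

\subsection{The Chaplygin Sleigh in Space}

Let a rigid body of unit mass move so that the velocity of one of its points is always along the first principal axis at that point. The principal moments there are $I_1,I_2,I_3$, and the center of mass lies on the same axis at distance $a\neq0$. Here $G=SE(3)$, $m=0$ and $s=4$. With angular momenta $\mu_i$ and forward momentum $p$,
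\[
\{\mu_i,\mu_j\}=-\epsilon_{ijk}\mu_k,\qquad \{\mu_1,p\}=0,\qquad \{\mu_2,p\}=-\frac{a}{I_2}\mu_2,\qquad \{\mu_3,p\}=-\frac{a}{I_3}\mu_3 .
\]
Suppose that $I_1=I_3\neq I_2$. Adding $I_1\sum_k\epsilon_{ijk}\mu_k/I_k$ to $\{\mu_i,\mu_j\}$ does not change the equations of motion. The new bracket has the form (\ref{t2}) with
\[
Z=-\frac{a}{I_2}\mu_2\pa_{\mu_2}-\frac{a}{I_1}\mu_3\pa_{\mu_3},\qquad
w=\pa_{\mu_3}\wedge\pa_{\mu_1},\qquad \ell=\left(\frac{I_1}{I_2}-1\right)\mu_2 .
\]
Here $\lambda=a/I_1$ and $k=-(I_2/a)\log|\mu_2|$. So $f=|\mu_2|^{1-I_2/I_1}$ is a multiplier on $\mu_2\neq0$, and the resulting Poisson bracket is nondegenerate.

\subsection{Mathematical Examples}

Each of the following brackets has rank four generically and belongs to only one type. None is of type I, because the uniquely determined field $E=X_{\log|f|}$ is not fiberwise constant.

For $m=1$, the bivector $\pa_r\wedge\pa_p+p\,\pa_{\mu_1}\wedge\pa_{\mu_2}$ is of type II, with $f=p$ and $E=\pa_r/p$.

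For $m=0$, let $Z=\mu_3\pa_{\mu_3}-\lambda\mu_1\pa_{\mu_1}$ with $\lambda$ irrational. Then $Z\wedge\pa_p+p\,\pa_{\mu_1}\wedge\pa_{\mu_2}$ is of type II, with $f=p|\mu_3|^\lambda$ and $E=Z/p-\lambda\pa_p$. The multiplier is unique up to a constant and is not a polynomial, which excludes types III and IV.

Writing $\pa_i=\pa/\pa p_i$, the bivector
\[
p_2\,\pa_3\wedge\pa_1+p_3\,\pa_1\wedge\pa_2+p_1(\pa_2\wedge\pa_3+\pa_4\wedge\pa_5)
\]
is of type III, with $f=p_1$ and $E=(p_2\pa_3-p_3\pa_2)/p_1$. Its images span $\mathbb R^5$, which excludes type IV. If it were of type II, then $E=X_\ell/\ell-\lambda\pa_p$ would make $\ell$ a multiple of $p_1$. On $\ell=0$ the bivector is divisible by $\pa_p$, so $\pa_p$ would be a multiple of $\pa_1$. But $\pa_p=-X_k$ must annihilate the Casimir function $p_1^2+p_2^2+p_3^2$.

Finally,
\[
p_3\,\pa_1\wedge\pa_2+p_4\,\pa_2\wedge\pa_3+p_1\,\pa_3\wedge\pa_4+p_2\,\pa_1\wedge\pa_4
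\]
is of type IV, with $f=p_1p_3+p_2p_4$. Here $E(p_1)=(p_2^2+p_3p_4)/f$ has a pole along an irreducible quadric, whereas in types II and III the poles of $E$ lie on a hyperplane.

\section{Conclusion and Future Directions}

Theorem \ref{main} settles the local multiplier problem for the HPD bracket in all dimensions. It applies equally to every gauge transformed bracket that is linear in the momenta. It also covers the affine brackets of systems with gyroscopic terms \cite{GMMP}. One multiplies the constant terms of $\{p_I,p_J\}$ by a new Casimir momentum $z$, and replaces $f(r,p)$ by $f(r,p/z)$.

Two questions remain. First, multipliers of type I, and of type II with $\lambda\neq0$, have been constructed only locally, and we have not determined when they can be chosen single-valued on an open dense invariant set. Second, for arbitrary Poisson brackets our answer is complete only when $m\geq2$ and either $s\leq2$ or the shape momenta generate. The example at the end of Section 3 shows that nonlinear brackets do occur outside this range.

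\section{Appendix}

\subsection{The Identities for the Jacobiator}

In any coordinates, $J_\pi^{abc}=\pi^{ad}\pa_d\pi^{bc}+\text{cyclic}$, where cyclic sums are over $(a,b,c)$. The Leibniz rule gives (\ref{id1}). Next,
\[
\tfrac12(\pi\wedge\pi)^{abcd}=\pi^{ad}\pi^{bc}+\text{cyclic}.
\]
Contracting with $\pa_d\phi$ gives (\ref{id3}), and applying $\pa_d$ gives (\ref{id4}). For (\ref{id2}), the mixed terms in $J_{X\wedge Y+\sigma}$ are
\[
(X^aY^d-Y^aX^d)\pa_d\sigma^{bc}+\sigma^{ad}\pa_d(X^bY^c-X^cY^b)+\text{cyclic}.
\]
After cyclic relabeling, those in which $X$ is undifferentiated and carries a free index add up to
\[
X^a\left(Y^d\pa_d\sigma^{bc}-\sigma^{dc}\pa_dY^b-\sigma^{bd}\pa_dY^c\right)+\text{cyclic}=(X\wedge L_Y\sigma)^{abc}.
\]
The others add up to $-Y\wedge L_X\sigma$. Taking $\sigma=X\wedge Y$ in the mixed terms gives $2J_{X\wedge Y}=2X\wedge Y\wedge[X,Y]$, which completes the proof of (\ref{id2}).

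\subsection{Systems with a Prescribed Bracket}

Let functions $c^K_{IJ}=-c^K_{JI}$ be given on an open set $M\subset\mathbb R^m$. Take the simply connected free two-step nilpotent Lie group with $m+s$ left-invariant generators $e_I$, and the homomorphism $r$ to $\mathbb R^m$ with $e_I(r^\alpha)=\delta^\alpha_I$. Let $Q=r^{-1}(M)$, let $G=\ker r$ act by left translations, and let $\mathcal D$ be spanned by the $e_I$. Declare the fields $e_I$ and $[e_I,e_J]+c^K_{IJ}e_K$, for $I<J$, to be orthonormal. This system satisfies the assumptions of Section 1.1, and its HPD bracket is (\ref{hpd}).

\begin{thebibliography}{99}

\bibitem{Bal} Balseiro, P. The Jacobiator of nonholonomic systems and the geometry of reduced nonholonomic brackets, {\em Arch. Ration. Mech. Anal.}, 214 (2014), 453-501.

\bibitem{BF} Balseiro, P. and Fernandez, O.E. Reduction of nonholonomic systems in two stages and Hamiltonization, {\em Nonlinearity}, 28 (2015), 2873.

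\bibitem{BG} Balseiro, P. and Garc\'ia-Naranjo, L.C. Gauge transformations, twisted Poisson brackets and Hamiltonization of nonholonomic systems, {\em Arch. Ration. Mech. Anal.}, 205 (2012), 267-310.

\bibitem{BY} Balseiro, P. and Yapu, L.P. Conserved quantities and Hamiltonization of nonholonomic systems, {\em eprint arXiv:1904.00235}.

\bibitem{BBM} Bizyaev, I.A., Borisov, A.V. and Mamaev, I.S. The Hojman construction and Hamiltonization of nonholonomic systems, {\em SIGMA}, 12 (2016), 012.

\bibitem{B} Bloch, A.M. {\em Nonholonomic Mechanics and Control}, Springer NY (2003).

\bibitem{CCD} Cantrijn, F., Cort\'es, J., de Le\'on, M. and Mart\'in de Diego, D. On the geometry of generalized Chaplygin systems, {\em Math. Proc. Cambridge Philos. Soc.}, 132 (2002), 323-351.

\bibitem{Chap} Chaplygin, S.A. On the theory of motion of nonholonomic systems. The reducing-multiplier theorem, {\em Mat. Sbornik}, 28 (1911), 303-314; English translation in {\em Regul. Chaotic Dyn.}, 13 (2008), 369-376.

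\bibitem{FMB} Fernandez, O.E., Mestdag, T. and Bloch, A.M. A generalization of Chaplygin's Reducibility Theorem, {\em Regul. Chaotic Dyn.}, 14 (2009), 635-655; {\em eprint arXiv:0909.4018}.

\bibitem{GN} Garc\'ia-Naranjo, L.C. Generalisation of Chaplygin's reducing multiplier theorem with an application to multi-dimensional nonholonomic dynamics, {\em J. Phys. A: Math. Theor.}, 52 (2019), 205203.

\bibitem{GM} Garc\'ia-Naranjo, L.C. and Marrero, J.C. The geometry of nonholonomic Chaplygin systems revisited, {\em Nonlinearity}, 33 (2020), 1297.

\bibitem{GMMP} Garc\'ia-Naranjo, L.C., Marrero, J.C., Mart\'in de Diego, D. and Petit Vald\'es, E.P. Almost-Poisson brackets for nonholonomic systems with gyroscopic terms and Hamiltonisation, {\em eprint arXiv:2309.11597}.

\bibitem{GMo} Garc\'ia-Naranjo, L.C. and Montaldi, J. Gauge momenta as Casimir functions of nonholonomic systems, {\em Arch. Ration. Mech. Anal.}, 228 (2018), 563-602.

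\bibitem{GL} Gu\'edira, F. and Lichnerowicz, A. G\'eom\'etrie des alg\`ebres de Lie locales de Kirillov, {\em J. Math. Pures Appl.}, 63 (1984), 407-484.

\bibitem{IM} Iglesias, D. and Marrero, J.C. Some linear Jacobi structures on vector bundles, {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 331 (2000), 125-130.

\bibitem{Il} Iliyev, I. On the conditions for the existence of the reducing Chaplygin factor, {\em Prikl. Mat. Mekh.}, 49 (1985), 295-301.

\bibitem{Ko} Koszul, J.-L. Crochet de Schouten-Nijenhuis et cohomologie, {\em Ast\'erisque}, hors s\'erie (1985), 257-271.

\bibitem{Li} Lichnerowicz, A. Les vari\'et\'es de Jacobi et leurs alg\`ebres de Lie associ\'ees, {\em J. Math. Pures Appl.}, 57 (1978), 453-488.

\bibitem{No} Nos\'e, S. A unified formulation of the constant temperature molecular dynamics methods, {\em J. Chem. Phys.}, 81 (1984), 511-519.

\bibitem{RK} Rios, P.M. and Koiller, J. Nonholonomic systems with symmetry allowing a conformally symplectic reduction, {\em eprint arXiv:math-ph/0203013}.

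\bibitem{Sa} Sato, N. Poissonization of three dimensional nonholonomic dynamics with the method of extension, preprint.

\bibitem{Stan} Stanchenko, S.V. Nonholonomic Chaplygin systems, {\em Prikl. Mat. Mekh.}, 53 (1989), 16-23.

\bibitem{Ts} Tsiganov, A.V. On novel Hamiltonian description of the nonholonomic Suslov problem, {\em eprint arXiv:2505.19594}.

\end{thebibliography}
\end{document}
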